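\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Rs}{R^{\star}}
\newcommand{\ft}{\tilde f}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Polar Codes Have a Finite Scaling Exponent\\ under the Min-Sum Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Successive cancellation decoders of polar codes are usually built with the min-sum approximation. Chisnevski, Tal and Shamai showed that such a decoder succeeds below one rate and fails above another, as the length $N$ tends to infinity. We show that the transition takes place in a window of polynomially small width around a single rate $\Rs$. A length polynomial in $1/\varepsilon$ suffices for rate $\Rs-\varepsilon$ and error probability $2^{-N^\beta}$, for every $\beta<\frac12$. At rate $\Rs+\varepsilon$, the probability of correct decoding is exponentially small in $N$, with an exponent polynomial in $\varepsilon$. For $\beta$ close to $\frac12$ our bound is optimal: the smallest possible gap to $\Rs$ is $N^{-(1-h_2(\beta))+o(1)}$, where $h_2$ is the binary entropy function. If the decoder is fed log-likelihood ratios, the achievability and converse bounds are uniform over all binary-input memoryless symmetric channels. For any other fair labeler they involve one parameter, which measures how many orders of magnitude the labels occupy. We show that this parameter cannot be removed.
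\end{abstract}

\section{Introduction}
Ar{\i}kan's polar codes \cite{Arikan} achieve the capacity $C$ of a binary-input memoryless symmetric (BMS) channel $W$ under successive cancellation (SC) decoding. In hardware \cite{Leroux}, the two update rules of the decoder are commonly taken to be
\[
\ft(a,b)=\sgn(a)\sgn(b)\min\{|a|,|b|\},\qquad g_u(a,b)=(-1)^u a+b .
\]
The first rule is the min-sum approximation (MSA) of the exact one. The decoder starts from labels $\lambda(y)$ of the channel outputs. These may be log-likelihood ratios (LLRs), quantized LLRs, or something cruder.

Chisnevski, Tal and Shamai \cite[Theorem~1]{CTS} analyzed this decoder for ``fair'' labelers $\lambda$. They gave two thresholds $R_{\mathrm L}\le R_{\mathrm U}$. At a fixed rate below $R_{\mathrm L}$, word error probability $2^{-N^\beta}$ is attainable for every $\beta<\frac12$ and all large $N$. At a fixed rate above $R_{\mathrm U}$, the word error probability tends to $1$. Their theorem does not cover the rates in between, and does not say how large $N$ must be. The second question is the subject of this paper.

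Our bounds involve the \emph{spread} $\sigma\in[1,\infty]$ of the labeler (Definition~\ref{def:spread}). For the LLR labeler, $\sigma=1$ on every channel. For a ``good'' labeler in the sense of \cite{CTS}, with range in $\{-\gamma,\dots,\gamma\}$, we have $\sigma\le1+(1+\log_2\gamma)^{1/4}$. Below, $X$ is the label of the output when $0$ is sent.

\begin{theorem}\label{thm:main}
There are absolute constants $K$ and $\mu$ with the following property. For every BMS channel $W$ and fair labeler $\lambda$ there is a rate $\Rs=\Rs(W,\lambda)$ such that, under SC decoding with the MSA, the following hold for all $0<\beta<\frac12$ and $\varepsilon>0$.
\begin{enumerate}
\item[(a)] For every $N=2^n\ge2$, some polar code of length $N$ has word error probability at most $2^{-N^\beta}$ and rate at least
\[
\Rs-K\sigma\, n\, N^{-\min\{1/\mu,\;1-h_2(\beta)\}} .
\]
\item[(b)] Every polar code of length $N$ and rate at least $\Rs+\varepsilon$ is decoded correctly with probability at most
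\[
2^{\,1-N(\varepsilon/(2\sigma))^{\mu}} .
\]
\item[(c)] Let $R_N(\beta)$ be the largest rate of a polar code of length $N$ with word error probability at most $2^{-N^\beta}$. Suppose that $\sigma<\infty$, that $\Pr(X\le0)>0$, and that $\E\,2^{-sX}<1$ for some $s>0$. If $1-h_2(\beta)<1/\mu$, then
\[
\Rs-R_N(\beta)=N^{-(1-h_2(\beta))+o(1)} .
\]
\item[(d)] Even if $\sigma=\infty$, we have $R_N(\beta)\to\Rs$, and at rates at least $\Rs+\varepsilon$ the probability of correct decoding is $2^{-\Omega(N)}$.
\end{enumerate}
\end{theorem}

The hypotheses on $\sigma$ and $X$ in (c) hold for the LLR labeler whenever $0<C<1$, and for every good labeler with $\Pr(X\le0)>0$. Part (d), a by-product of the proof, allows both thresholds of \cite{CTS} to be replaced by $\Rs$. Parts (a) and (b) say that, for fixed $\beta$, the threshold is resolved to within $\varepsilon$ at a length polynomial in $\sigma/\varepsilon$.

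One would like such bounds for all fair labelers, with no parameter $\sigma$. This is impossible.

\begin{theorem}\label{thm:spread}
\begin{enumerate}
\item[(a)] For every $N=2^n\ge2$ there are a BMS channel and a good labeler with $\sigma\le2N^4$ for which the rate-one code of length $N$ has word error probability at most $1/N$. Their thresholds $\Rs$ tend to $0$ as $N\to\infty$.
\item[(b)] For every sequence $\varepsilon_n\to0$ there are a BMS channel and a real-valued fair labeler for which, along a subsequence of lengths $2^n$, polar codes of rate at least $\Rs+\varepsilon_n$ have word error probability tending to $0$.
\end{enumerate}
\end{theorem}

Thus in the converse a length polynomial in $\sigma$ is necessary, and for $\sigma=\infty$ the transition can be arbitrarily slow. What we do not determine is the best value of $\mu$. The value given by our proof is extremely large, so the interval of $\beta$ covered by Theorem~\ref{thm:main}(c) is very short.

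For exact SC decoding, the error probability $2^{-N^\beta}$ is due to Ar{\i}kan and Telatar \cite{AT}. A polynomial gap to capacity was proved by Guruswami and Xia \cite{GX} and by Hassani, Alishahi and Urbanke \cite{HAU}; see also \cite{BGNRS}. The tradeoff between the two, in which $1-h_2(\beta)$ appears, is studied in \cite{MHU,WD}. For approximate decoders, Hassani and Urbanke \cite{HU} found the threshold of a decoder with three messages, Inan and Telatar \cite{IT} studied more general quantizers, and Alsan \cite{Alsan} discussed monotonicity properties under the MSA. We know of no earlier polynomial bound on the speed of polarization under the MSA for general channels.

The proofs for exact decoding rely on the fact that a plus transform greatly improves a reliable channel. Under the MSA this can fail. If the magnitudes of the labels are spread over many scales, a sum of two labels behaves like the larger one, and adding need not remove errors. Moreover, cancellation in a sum can create new scales at any stage. Our main tool, in Section~\ref{sec:quiet}, is a potential function showing that such states cannot take up almost all of the time. We borrow the Bhattacharyya-like parameter and the block-genie from \cite{CTS}. The weight $\psi$ in our potential is in the spirit of the eigenfunction method of \cite{HAU,MHU}. Collecting reliable channels at many different depths is an idea used in \cite{WD}.

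\section{Notation}\label{sec:notation}
Logarithms are to base $2$, and $K$ denotes an absolute constant that may change from line to line. The output alphabet of $W$ is arbitrary. Let $\pi$ be the involution of the outputs that exchanges the two inputs. A labeler satisfies $\lambda(\pi(y))=-\lambda(y)$. Since LLRs may be infinite, we allow $X$ to take values in $(-\infty,\infty]$. For $t\ge0$ put
\[
A(t)=\Pr(X>t),\qquad B(t)=\Pr(X<-t).
\]
We call $X$, and the labeler, \emph{fair} if $A(t)\ge B(t)$ for all $t\ge0$. This includes the LLR labeler and the fair labelers of \cite{CTS}, for which $\Pr(X=t)\ge\Pr(X=-t)$ for all $t>0$, with strict inequality for some $t$. One of the latter is \emph{good} if its range is a finite set of integers.

\begin{definition}[Spread]\label{def:spread}
For the LLR labeler, set $\sigma=1$. For any other labeler, set $\sigma=\infty$ if $\Pr(X=\infty)>0$, and otherwise
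\[
\sigma=1+\E\big[\omega(|X|)^{-1/4};\,X\ne0\big],\qquad
\omega(t)=\Pr\big(X\le-t\ \text{ or }\ t/2\le|X|\le2t\big).
\]
\end{definition}
Let $c_j=\Pr(2^j\le|X|<2^{j+1})$ be the mass of the $j$-th \emph{shell}. For real-valued $X$ we have $\sigma\le1+\sum_jc_j^{3/4}$. By H\"older's inequality, $\sigma\le1+d^{1/4}$ if only $d$ shells are occupied, and $\sigma<\infty$ if $\E[\,|\log|X||;X\neq0]<\infty$.

A polar code is given by its information set $\mathcal A$. Frozen bits are $0$, information bits are uniform, and the decoder decides $0$ on a nonnegative label. As in \cite{Arikan,CTS}, the word error probability is unchanged if a genie corrects each decision after it is made. Multiply every label of this genie-aided decoder by $(-1)^x$, where $x$ is the true value of the bit it refers to. By symmetry, the resulting initial labels are i.i.d.\ copies of $X$, independent of the message. The two update rules become
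\[
X^-=\ft(X,X'),\qquad X^+=X+X',
\]
where $X'$ is an independent copy of $X$. The value $-\infty$ never arises. Index $i$ corresponds to a word in $\{-,+\}^n$, and we write $X_N^{(i)}$ for its label. Let $\chi(x)$ equal $1$, $\frac12$ or $0$ for positive, zero or negative $x$. Then
\begin{equation}\label{eq:success}
\Pr(\text{correct decoding})=\E\prod_{i\in\mathcal A}\chi\big(X_N^{(i)}\big).
\end{equation}

A \emph{branch} is a sequence $S_1,S_2,\dots$ of independent uniform signs. We write $X_n$ for the label obtained from $X_0=X$ by applying $S_1,\dots,S_n$. It is a function of $2^n$ independent copies of $X$, its \emph{leaves}. The symbols $\bP$ and $\bE$ refer to the branch. The symbols $\Pr$ and $\E$ refer to the labels, with the branch held fixed.

\section{Settled and Active Labels}\label{sec:settled}
The lemmas of this and the following sections are proved in the Appendix. We track four parameters of the law of a label:
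\[
e(X)=\Pr(X\le0),\qquad Z(X)=\inf_{s\ge0}\E[2^{-sX};X<\infty],\qquad D(X)=\sup_{t\ge0}\big(A(t)-B(t)\big),
\]
and the total variation distance $T(X)$ between the laws of $X$ and $-X$. The parameter $Z$ and its recursion are from \cite{CTS}. A superscript $\pm$ means evaluation at $X^\pm$, and a subscript $n$ means evaluation at $X_n$.

\begin{lemma}[Evolution of the parameters]\label{lem:basic}
If $X$ is fair, then so are $X^-$ and $X^+$. Moreover, $e\le Z$ and $1-2e\le D\le\min\{T,1-e\}$, and
\begin{align*}
e^-&\ge e, & Z^-&\le2Z, & D^-&=D^2, & T^-&\le\min\{T^2,2D\},\\
e^+&\ge e^2, & Z^+&=Z^2, & D^+&\le2D-D^2, & T^+&\le2T .
\end{align*}
\end{lemma}

Given a sequence of signs, let $n_j^-$ and $n_j^+$ count the minus and plus signs among the first $j$. Define
\[
m_j=\min_{0\le i\le j}\big(n_i^-+n_j^+-n_i^+\big)\le\min\{n_j^-,n_j^+\}.
\]
For a random branch, each term of this minimum is binomial. Hence
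\begin{equation}\label{eq:binomial}
\bP(m_j\le y)\le(j+1)\,\bP\big(\mathrm{Bin}(j,\tfrac12)\le y\big).
\end{equation}
Fix an integer $r\geq 1$ with $\sum_{j>4r}(j+1)\exp(-j/8)\le\frac12$. Call a sequence \emph{regular} if $m_j\ge j/4-r$ for all $j$. A violation at $j$ requires $j>4r$. By \eqref{eq:binomial} and Hoeffding's inequality, it has probability at most $(j+1)\exp(-j/8)$. So a branch is regular with probability at least $\frac12$. Put
\[
J=6\cdot2^r,\qquad \eta=2^{-18J}.
\]
Every regular sequence satisfies $\sum_{j\ge1}2^{-m_j}\le J$.

\begin{definition}[Settled label]
A fair label $X$ is \emph{settled bad} if $T(X)\le\eta$. It is \emph{settled good} if $Z(X)\le\eta$, or if $\Pr(L/3\le X\le L)\ge1-\eta$ for some $0<L<\infty$.
\end{definition}

The last condition puts no restriction on the tails of $X$, and so does not make $Z$ small. It is nevertheless enough.

\begin{lemma}[Settled labels polarize]\label{lem:trap}
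Apply a regular sequence to a settled label. For all $j\ge0$ we have $e_j\le2^{-2^{m_j}}$ if it is settled good, and $T_j\le2^{-2^{m_j}}$ if it is settled bad.
\end{lemma}

\begin{definition}[Active label]
Let $0<\delta<1$. A fair label $X$ is \emph{$\delta$-active} if $e(X)\ge\delta$, or $Z(X)\le\frac34$, or $\Pr(a\le|X|\le2a)\ge\delta$ for some $0<a<\infty$. Otherwise it is \emph{$\delta$-quiet}.
\end{definition}

\begin{lemma}[Active labels can be settled]\label{lem:reach}
For every $\delta$ there is an integer $k$ such that every $\delta$-active label is turned into a settled label by some nonempty word of length at most $k$.
\end{lemma}

\section{A Potential for Quiet Labels}\label{sec:quiet}
Our aim in this section is to show that a branch is active a positive fraction of the time, except with exponentially small probability.

\subsection{Definition of the potential}
Let $\psi(u)=1+cu(1-u)$. We fix $0<c\le1$ and $\theta_0<1$ such that
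\begin{equation}\label{eq:psi}
2^{-1/4}\big[u^{3/4}\psi(u^2)+(1-u)^{3/4}\psi(2u-u^2)\big]\le\theta_0\psi(u),\qquad0\le u\le1 .
\end{equation}
To see that this is possible, note that $2^{-1/4}[u^{3/4}+(1-u)^{3/4}]\le1$, with equality only at $u=\frac12$. Outside $[0.4,0.6]$, the left side of \eqref{eq:psi} is therefore below $1$ if $c$ is small. Inside this interval, both $\psi(u^2)$ and $\psi(2u-u^2)$ are below $\psi(u)$. Compactness gives $\theta_0$. Next, fix $0<\alpha\le1$ with $2^{\alpha/2}\theta_0<1$.

For $0<t<\infty$ and $0\le s\le\infty$ define
\[
\kappa_0(t,s)=\min\{s/t,\,t/s\}^{\alpha},\qquad
\kappa(t,y)=\begin{cases}1,&y\le-t,\\ \kappa_0(t,|y|),&y>-t.\end{cases}
\]
Multiplying one argument by a number in $[\frac12,2]$ changes either kernel by a factor of at most $2^\alpha\le2$. Put
\[
w_0(t)=\E\,\kappa_0(t,|X|),\qquad w(t)=\E\,\kappa(t,X),\qquad \xi=e(X)+\sup_tw_0(t).
\]
The function $w$ is a smoothed form of $\omega$, and $\omega/2\le w\le\xi$. Summing over dyadic intervals around $t$ shows that a $\delta$-quiet label has
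\begin{equation}\label{eq:xi}
\xi\le\delta\big(1+2/(1-2^{-\alpha})\big).
\end{equation}

Let $F(t)=\Pr(|X|\le t)$, and let $q$ be the corresponding quantile function. The \emph{rank} of $X$ is a uniform variable $U\in(0,1)$ with $|X|=q(U)$, obtained by breaking ties with fresh randomness.

\begin{lemma}[Evolution of $w$]\label{lem:w}
Let $X$ be fair, and let $0<u<1$ be such that $t=q(u)\in(0,\infty)$. Then
\begin{align}
w^-(t)&\ge\max\{(1-u)/2,\ 2(1-u-\xi)\}\,w(t),\label{eq:wminus}\\
w^+(t)&\ge\max\{u/200,\ 2^{1-\alpha}(u-3\xi)\}\,w(t).\label{eq:wplus}
\end{align}
\end{lemma}

We will sometimes need to ignore part of the initial law. For this we attach to $X$ a \emph{tag} $\Theta\in\{0,1\}$, with $\Theta=0$ whenever $X=\infty$. The label $X^-$ inherits the tag of the input of smaller rank, and $X^+$ that of the input of larger rank. Thus $\Pr(\Theta_n=1)$ is a martingale along the branch, as is $\Pr(X_n<\infty)$. The potential of a tagged label is
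\[
V=\E\big[\psi(F(|X|))\,w(|X|)^{-1/4};\ \Theta=1,\ X\ne0\big].
\]

\begin{lemma}[Drift of the potential]\label{lem:drift}
There are absolute constants $\delta>0$ and $\theta<1$ such that every tagged fair label satisfies
\[
1+\tfrac12(V^-+V^+)\le12\,(1+V),
\]
and $12$ may be replaced by $\theta$ if the label is $\delta$-quiet and $\Pr(\Theta=1)\ge\frac12$.
\end{lemma}

From now on, ``active'' and ``quiet'' refer to this $\delta$, and $k$ is the corresponding constant of Lemma~\ref{lem:reach}.

\subsection{Counting active times}
\begin{proposition}\label{prop:active}
Let $a_n$ be the number of $j<n$ for which $X_j$ is active. For every fair labeler, $a_n\to\infty$ almost surely. Moreover, there is an absolute constant $\nu>0$ such that
\[
\bP(a_n\le\nu n)\le K\sigma\,2^{-\nu n/2}.
\]
\end{proposition}

\begin{IEEEproof}
Choose $\nu>0$ with $\theta^{1-\nu}12^{\nu}\le2^{-\nu}$. Given an initial tag, let $\zeta$ be the first $j$ at which $X_j$ is quiet and $\Pr(\Theta_j=1)<\frac12$. By Lemma~\ref{lem:drift}, the process $(1+V_j)\,\theta^{-(j-a_j)}12^{-a_j}$, stopped at $\zeta$, is a supermartingale. Markov's inequality gives
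\begin{equation}\label{eq:count}
\bP(a_n\le\nu n,\ \zeta\ge n)\le(1+V_0)\,2^{-\nu n}.
\end{equation}
We use three choices of tag.

\emph{Any fair labeler.} Let $\Theta=1$ if $X=0$ or $1/M\le|X|\le M$. Then $V_0<\infty$, since $w$ is bounded away from $0$ on $[1/M,M]$ unless $\Pr(0<|X|<\infty)=0$. A quiet label has $\Pr(X_j<\infty)\ge Z_j>\frac34$. Hence at time $\zeta$ the nonnegative martingale $\Pr(\Theta_j=0,X_j<\infty)$ exceeds $\frac14$. So $\bP(\zeta<\infty)\le4\Pr(\Theta=0,X<\infty)$, which tends to $0$ as $M\to\infty$. With \eqref{eq:count}, this shows that $a_n\to\infty$ almost surely.

\emph{A labeler other than the LLR, with $\sigma<\infty$.} Let $\Theta\equiv1$. Then $\zeta=\infty$. Since $\psi\le2$ and $w\ge\omega/2$, we have $1+V_0\le3\sigma$.

\emph{The LLR labeler.} Fix $n$, let $M=1000\cdot2^n$, and let $\Theta=1$ if $|X|\le M$. At most $n+10$ shells meet $[1,M]$, and they contribute at most $3(n+10)^{1/4}$ to $V_0$. For $0<t<1$, the symmetry of LLRs gives
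\[
w(t)\ge\Pr(-1<X\le-t)\ge\tfrac13\Pr(t\le|X|<1).
\]
So magnitudes in $(0,1)$ contribute at most $2\cdot3^{1/4}\int_0^1v^{-1/4}dv\le4$. Hence $1+V_0\le K2^{\nu n/2}$. It remains to show that $\zeta\ge n$.

Fix $j<n$, and let $\Sigma$ be the sum of the negative parts of the leaves of $X_j$. Since $\ft(x,y)\ge\min\{x,y\}$, we have $X_j\ge-\Sigma$. We claim that if $\Sigma<M/2$ and $\Theta_j=0$, then $X_j\ge M-\Sigma$. This is clear for a leaf, and it is preserved by a plus step. At a minus step, the input of smaller rank has tag $0$ and so exceeds $M/2$. The other input then has magnitude above $\Sigma$ and is positive, so the output equals the first input. This proves the claim. For $s=1/(100\cdot2^n)$ it yields
\[
2^{-sX_j}\le(2^{s\Sigma}-1)+\one[\Theta_j=1]+\one[\Sigma\ge M/2]+2^{-5}.
\]
An LLR satisfies $\E\,2^{\max\{-X,0\}}\le1+\E\,2^{-X}\le2$. By Jensen's inequality, $\E\,2^{s\Sigma}\le2^{0.01}$ and $\E\,\Sigma\le2^n$. Therefore $Z_j\le\Pr(\Theta_j=1)+0.05$. If $\Pr(\Theta_j=1)<\frac12$, then $X_j$ is active. Thus $\zeta\ge n$.
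\end{IEEEproof}

\section{Finite-Length and Asymptotic Bounds}\label{sec:main}
\subsection{The settling time}
\begin{proposition}\label{prop:tau}
There is an absolute constant $0<\rho\le1$ such that, for every fair labeler, there is an almost surely finite random time $\tau$ with the following properties.
\begin{enumerate}
\item $X_\tau$ is settled.
\item Given $\tau=t$, the signs $S_{t+1},S_{t+2},\dots$ have the law of a branch conditioned to be regular.
\item $\bE\,2^{\rho\tau}\le K\sigma$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
At the first active time we start an \emph{attempt}. We pick the word given by Lemma~\ref{lem:reach} and compare it with the next signs of the branch. If they all match, we go on to check that the signs after the word form a regular sequence. The attempt fails at the first mismatch or the first violation of regularity. The next attempt starts at the first active time that is not earlier than the failure. By Proposition~\ref{prop:active}, such a time exists almost surely.

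Given the past, an attempt never fails with probability at least $2^{-k-1}$. For $j\geq 1$, it fails after exactly $j$ signs beyond its word with probability at most $(j+1)\exp(-j/8)$. Hence, for a small absolute $\rho_1>0$, its duration $d$ satisfies
\[
\bE\big[2^{\rho_1d};\text{ the attempt fails}\ \big|\ \text{past}\big]\le1-2^{-k-2}.
\]
So almost surely some attempt never fails. Summing over the number of failures, the total duration $\Delta$ of the failed attempts satisfies $\bE\,2^{\rho_1\Delta}\le2^{k+2}$.

Let $\tau$ be the time at which the successful attempt completes its word. The first property is clear. The event $\{\tau=t\}$ is the intersection of an event determined by $S_1,\dots,S_t$ with the event that the later signs are regular. This gives the second property. If $\tau\ge n+k$, then every active time before $n$ belongs to a failed attempt, so $a_n\le\Delta$. Thus
\[
\bP(\tau\ge n+k)\le\bP(a_n\le\nu n)+\bP(\Delta>\nu n)\le K\sigma2^{-\nu n/2}+2^{k+2}2^{-\rho_1\nu n},
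\]
and the third property follows.
\end{IEEEproof}

Call the branch \emph{good} or \emph{bad} according to the type of $X_\tau$, and define
\[
\Rs=\bP(\text{the branch is good}).
\]
Lemma~\ref{lem:trap} and the inequality $2^{-x}\le1/x$ show that
\begin{equation}\label{eq:crude}
\text{if }\tau\le n/2,\text{ then }\ e_n\le2^{r-n/8}\text{ on a good branch, and }\ T_n\le2^{r-n/8}\text{ on a bad one.}
\end{equation}
So $D_n\to1$ on good branches and $D_n\to0$ on bad ones. By Lemma~\ref{lem:basic}, $D_n$ is a supermartingale. Hence
\begin{equation}\label{eq:inf}
\Rs=\lim_n\bE D_n=\inf_n\bE D_n .
\end{equation}
If $Z(X)<1$, a run of plus signs makes the label settled good, and so $\Rs>0$.

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{IEEEproof}[Achievability]
It suffices to treat $\beta\ge\frac13$. Let $\mathcal A$ consist of the indices with $e(X_N^{(i)})\le2^{-4N^\beta}$. By \eqref{eq:success}, the word error probability is at most $N2^{-4N^\beta}\le2^{-N^\beta}$.

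Let $2^\vartheta=(1-\beta)/\beta$, so that $0<\vartheta\le1$. Suppose that a good branch has $\tau=t\le n$ and that its index is not in $\mathcal A$. By Lemma~\ref{lem:trap}, the signs after time $t$ then have $m_{n-t}<\beta n+2$. Conditioning on regularity at most doubles probabilities. So by \eqref{eq:binomial} and the Chernoff bound, this event has probability, given $\tau=t$, at most
\[
2(n+1)\,2^{\vartheta(\beta n+2)}\Big(\frac{1+2^{-\vartheta}}2\Big)^{n-t}\le8(n+1)\,N^{h_2(\beta)-1}\,2^{\vartheta t}.
\]
For $t>n$ both sides exceed $1$. Therefore
\begin{equation}\label{eq:gap}
\Rs-\frac{|\mathcal A|}N\le\bE\min\big\{1,\ 8(n+1)\,N^{h_2(\beta)-1}\,2^{\vartheta\tau}\big\}.
\end{equation}
By bounded convergence, the right side tends to $0$ for every fair labeler.

Take $\mu$ so large that $1-h_2(\beta)\le1/\mu$ implies $\vartheta\le\rho$. For such $\beta$, part (a) follows from \eqref{eq:gap} and Proposition~\ref{prop:tau}. For smaller $\beta$, use the code built for the $\beta'\in(\beta,\frac12)$ with $1-h_2(\beta')=1/\mu$.
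\end{IEEEproof}

\begin{IEEEproof}[Converse]
We may assume that $\varepsilon\le1$. Let $v$ be the least nonnegative integer with $\bP(\tau>v/2)\le\varepsilon/2$ and $2^{r-v/8}\le\varepsilon/4$. By \eqref{eq:crude}, $\bP(T_v>\varepsilon/4)\le\Rs+\varepsilon/2$.

Let $n\ge v$. Split the indices into $2^v$ blocks of length $L=N/2^v$, according to their first $v$ signs. In a code of rate at least $\Rs+\varepsilon$, the blocks with $T_v\le\varepsilon/4$ contain at least $\varepsilon N/2$ information bits. So one of them contains $b\ge\varepsilon L/2$ information bits.

We use the block-genie of \cite{CTS}, which corrects all earlier blocks. The decisions on this block are then a function of the $L$ labels $(-1)^{x_l}Y_l$. Here $x$ is the polar transform of the bits of the block, and the $Y_l$ are i.i.d.\ copies of $X_v$, independent of the message. Let $p_0$ and $p_1$ be densities of $X_v$ and $-X_v$ with respect to a common measure. Any rule recovers the $b$ bits with probability at most
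\[
2^{-b}\Big(\int\max\{p_0,p_1\}\Big)^{L}=2^{-b}(1+T_v)^L\le2^{-\varepsilon L/8}.
\]
Together with \eqref{eq:gap}, this proves (d).

If $\sigma<\infty$, Proposition~\ref{prop:tau} gives $v\le K\log(2\sigma/\varepsilon)$. Hence $\varepsilon2^{-v}/8\ge(\varepsilon/(2\sigma))^\mu$ if $\mu$ is a large enough absolute constant. This proves (b) for $n\ge v$. For $n<v$, the bound in (b) exceeds $1$.
\end{IEEEproof}

\begin{IEEEproof}[Optimality]
The upper bound in (c) is part (a). For the lower bound, let $\mathcal A$ be any information set with word error probability at most $2^{-N^\beta}$. The hypotheses give $0<e(X)\le Z(X)<1$. Choose $c_1$ with $2^{-c_1}\log(1/e(X))\le\frac12$. By Lemma~\ref{lem:basic}, an index with at most $\beta n-c_1$ plus signs has $e(X_N^{(i)})\ge2^{-N^\beta/2}$. By \eqref{eq:success}, the word error probability is at least $e(X_N^{(i)})/2$ for each $i\in\mathcal A$. So for large $N$ no such index is in $\mathcal A$.

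Choose $j=O(\log n)$ with $Z(X)^{2^j}\le N^{-3}$. Let $\mathcal B$ be the set of indices that begin with $j$ plus signs and have at most $\beta n-c_1$ plus signs in all. Then $\mathcal B$ is disjoint from $\mathcal A$, and
\[
|\mathcal B|\ge\binom{n-j}{\lfloor\beta n-c_1\rfloor-j}=N^{h_2(\beta)-o(1)}.
\]
Each step at most doubles $Z$, so every index in $\mathcal B$ has $e\le Z\le N^{-2}$. By \eqref{eq:success}, the code $\mathcal A\cup\mathcal B$ has word error probability at most $2^{-N^\beta}+1/N\le\frac12$. By (b), its rate is at most $\Rs+2\sigma(2/N)^{1/\mu}$. Hence
\[
\Rs-|\mathcal A|/N\ge N^{h_2(\beta)-1-o(1)}-2\sigma(2/N)^{1/\mu}.
\]
The last term is negligible, since $1-h_2(\beta)<1/\mu$.
\end{IEEEproof}

\subsection{Computing the threshold}
\begin{corollary}
For a good labeler with range in $\{-\gamma,\dots,\gamma\}$, the rate $\Rs$ can be computed from the law of $X$ to within $\varepsilon$, using a number of arithmetic operations polynomial in $\gamma$ and $1/\varepsilon$.
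\end{corollary}
\begin{IEEEproof}
Let $P_i=1-\E\,\chi(X_N^{(i)})$ be the genie-aided error probability of index $i$. Then $1-2P_i=\E\sgn X_N^{(i)}$, which lies between $\max\{0,1-2e\}$ and $T$. By \eqref{eq:crude} and Proposition~\ref{prop:tau},
\[
\Big|\Rs-\frac1N\sum_i(1-2P_i)\Big|\le K\sigma N^{-\rho/2}+2^{r+1}N^{-1/8}.
\]
By \cite[Theorem~2]{CTS}, all the $P_i$ can be computed in $O(N^{1.585}\gamma\log(2\gamma))$ operations.
\end{IEEEproof}

\section{Necessity of the Spread}\label{sec:spread}
Every fair law $X$ arises from a BMS channel: send input $x$ to $(-1)^xX$, and take the identity as the labeler. So it suffices to construct laws.

A \emph{$(p,d,M)$-ladder}, with $p<\frac12$ and $M\geq 1$, is the law of $\pm M4^I$. Here $I$ is uniform on $\{1,\dots,d\}$, and the sign is independent of $I$ and negative with probability $p$. Consider a mixture of a fair \emph{low} part supported in $[-\Gamma,\Gamma]$, a \emph{middle} part that is a ladder, and an atom at $\infty$. Order these three kinds as listed. Give $X^-$ the smaller kind of its two inputs, and $X^+$ the larger. Let $\Pi_j$ be the probability that $X_j$ is middle.

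\begin{lemma}[Ladders do not correct errors]\label{lem:ladder}
Let $M\ge2^{m+1}\Gamma$ and $0\leq l\le m$. If $b$ of the signs $S_{m-l+1},\dots,S_m$ are minus, then
\[
D_m\le(1-2p)^{2^b}+2^l(1-\Pi_{m-l})+4^m/d .
\]
\end{lemma}

\begin{lemma}[Large labels act as infinite ones]\label{lem:compare}
Let $X$ be fair, with values in $[-\Gamma,\Gamma]\cup\{\infty\}$. Let $Y$ be a fair law obtained by replacing $\infty$ with a random value that exceeds $2^{m+1}\Gamma$ with probability at least $1-p$. Then $D(Y_m)\le D(X_m)+2^{m+1}p$ on every branch. Also, the word error probabilities of a code of length $2^m$ under $X$ and under $Y$ differ by at most $2^mp$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:spread}]
For (a), take the $(N^{-2},N^{13},1)$-ladder. The labeler is good, and $\sigma\le1+N^{13/4}\le2N^4$. With probability at least $1-1/N$ all $N$ leaves are positive, and then the rate-one code is decoded correctly. Apply Lemma~\ref{lem:ladder} with $\Gamma=0$ and $l=m=6n$. We have $\Pi_0=1$, and $b\ge5n/2$ with probability tending to $1$. So $\bE D_m\to0$, and \eqref{eq:inf} gives $\Rs\to0$.

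For (b), we first describe one step. Let $X$ be fair with finitely many values, and let $g=\Pr(X=\infty)>0$. Form $Y$ by moving mass $g/2$ from $\infty$ to a $(p,d,M)$-ladder. We claim that the ladder can be chosen, with $p$ arbitrarily small and $M$ arbitrarily large, so that
\begin{equation}\label{eq:step}
\Rs(Y)\le\Rs(X)-g/4 .
\end{equation}
The processes $\Pr(X_j=\infty)$ and $\Pr(Y_j=\infty)$ evolve as capacities of erasure channels, starting from $g$ and $g/2$. They are martingales with limits in $\{0,1\}$ \cite{Arikan}. Their difference is $\Pi_j$, which does not depend on the ladder. Thus $\Pi_j\to1$ on an event $\mathcal E$ of probability $g/2$, and on $\mathcal E$ the branch is good for $X$.

Let $\epsilon=g/16$. On branches that are bad for $X$ we have $D(X_j)\to0$. So for some $m_1$, the event $\mathcal F=\{D(X_{m_1})\le\epsilon\}$ satisfies
\[
\bP(\mathcal E\cup\mathcal F)\ge1-\Rs(X)+g/2-\epsilon .
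\]
Take any $0<p\le\epsilon2^{-m_1-1}$. In Lemma~\ref{lem:ladder}, choose $l$, then $m\ge m_1$, then $d$ and $M$, so large that $\bE[D(Y_m);\mathcal E]\le\epsilon$. By the supermartingale property and Lemma~\ref{lem:compare},
\[
\bE[D(Y_m);\mathcal F]\le\bE[D(Y_{m_1});\mathcal F]\le2\epsilon.
\]
Now \eqref{eq:inf} gives $\Rs(Y)\le\Rs(X)-g/2+4\epsilon$, which is \eqref{eq:step}.

Iterate this step from $X^{[1]}\equiv\infty$. The law $X^{[i]}$ has mass $g_i=2^{1-i}$ at $\infty$, its other values lie in some $[-\Gamma_i,\Gamma_i]$, and we write $R_i$ for its threshold. Before building $X^{[i+1]}$, use \eqref{eq:inf} and Theorem~\ref{thm:main}(d) to choose $n_i\geq i$ such that
\begin{itemize}
\item $\varepsilon_{n_i}\le g_i/16$ and $\bE D(X^{[i]}_{n_i})\le R_i+g_i/8$;
\item some code $\mathcal C_i$ of length $2^{n_i}$ and rate at least $R_i-g_i/16$ has word error probability at most $1/i$ under $X^{[i]}$.
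\end{itemize}
Require all later ladders to have $p\le g_i2^{-n_i-4}$ and $M\ge2^{n_i+1}\Gamma_i$. The limiting law $X$ is real-valued and fair. By Lemma~\ref{lem:compare}, the word error probability of $\mathcal C_i$ under $X$ tends to $0$. By the same lemma and \eqref{eq:inf}, $\Rs(X)\le R_i+g_i/4$ for all $i$. Using this for $i+1$, together with \eqref{eq:step}, gives $\Rs(X)\le R_i-g_i/8$. So the rate of $\mathcal C_i$ is at least $\Rs(X)+g_i/16\ge\Rs(X)+\varepsilon_{n_i}$.
\end{IEEEproof}

\appendices
\section{Proofs}
\subsection{Proofs for Section~\ref{sec:settled}}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:basic}]
The inequalities that involve no transform follow from the definitions, as do $e^+\ge e^2$ and $Z^+=Z^2$. The bound $Z^-\le2Z$ follows from $\ft(x,y)\ge\min\{x,y\}$.

We have $A^-=A^2+B^2$ and $B^-=2AB$. So $X^-$ is fair and $D^-=D^2$. Also $A^-(0)\le A(0)(A(0)+B(0))\le A(0)$, which is $e^-\ge e$.

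Let $Y$ have the law of $-X$. For all real $t$ we have $0\le\Pr(X>t)-\Pr(Y>t)\le D$; for $t<0$ this follows by taking left limits of $A-B$ at $|t|$. The quantile coupling has $X\ge Y$. Shifting the quantile of $Y$ by $D$, modulo $1$, gives a coupling with $\Pr(X\le Y)\ge1-D$. A maximal coupling has $\Pr(X\ne Y)=T$. Adding two independent copies of each coupling shows, in turn, that $X^+$ is fair, that $D^+\le1-(1-D)^2$, and that $T^+\le2T$.

Finally, $T$ is the supremum of $\E\,\phi(X)$ over odd functions with $|\phi|\le1$. Thus $T=\E|b(|X|)|$, where $b(t)=\E[\sgn X\mid|X|=t]$. For such $\phi$,
\[
\E\,\phi(X^-)=\E\big[b(|X|)\,b(|X'|)\,\phi(\min\{|X|,|X'|\})\big]\le T^2 .
\]
Conditioning instead on the input of smaller magnitude gives $\E\,\phi(X^-)=2\E[\phi(X)H(|X|)]$, where
\[
H(t)=\tfrac12\E[\sgn X';|X'|>t]+\tfrac12\E[\sgn X';|X'|\ge t]\in[0,D].
\]
Hence $T^-\le2D$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:trap}]
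Suppose that $0\le z_0\le\eta$, that $z_j\le z_{j-1}^2$ at minus steps, and that $z_j\le2z_{j-1}$ at plus steps. At step $j$, the quantity $2^{-n_j^-}\log(1/z_j)$ decreases by at most $2^{-n_j^-}\le2^{-m_j}$. Hence
\begin{equation}\label{eq:z}
\log(1/z_j)\ge17J\,2^{n_j^-}\ge17J\,2^{m_j}.
\end{equation}
Taking $z_j=T_j$ settles the bad case. Exchanging the two signs and taking $z_j=Z_j$ settles the case $Z\le\eta$.

In the remaining case, put $L_j=L2^{n_j^+}$. Then \eqref{eq:z} applies to $z_j=\Pr(|X_j|>L_j)$. Let $\bar X_j$ be $X_j/L_j$ clipped to $[-1,1]$, and define
\[
\phi_j(\ell)=-\frac1\ell\log\E\,2^{-\ell\bar X_j},\qquad \ell_j=8J\,2^{m_j}.
\]
By Jensen's inequality, $\phi_j$ is nonincreasing in $\ell$. We claim that
\begin{equation}\label{eq:phi}
\phi_j(\ell_j)\ge\phi_{j-1}(\ell_{j-1})-1/\ell_j .
\end{equation}
At a minus step, $m_j=m_{j-1}$, and clipping commutes with $\ft$. So \eqref{eq:phi} follows from $\ft(x,y)\ge\min\{x,y\}$. At a plus step, $\bar X_j$ is the average of the two clipped inputs unless one of the inputs exceeds $L_{j-1}$ in magnitude. Hence
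\[
\E\,2^{-\ell_j\bar X_j}\le\big(\E\,2^{-\ell_j\bar X_{j-1}/2}\big)^2+2z_{j-1}2^{\ell_j}.
\]
Here $n_{j-1}^-=n_j^-\ge m_j$, so \eqref{eq:z} gives $\log(1/z_{j-1})\ge2\ell_j+1$. The second term is thus at most $2^{-\ell_j}$, and the first term is at least $2^{-\ell_j}$. Therefore $\phi_j(\ell_j)\ge\phi_{j-1}(\ell_j/2)-1/\ell_j$. Since $m_j\le m_{j-1}+1$, this gives \eqref{eq:phi}.

Initially, $\E\,2^{-\ell_0\bar X_0}\le2^{-\ell_0/3}+\eta2^{\ell_0}\le2\cdot2^{-\ell_0/3}$, so $\phi_0(\ell_0)\ge\frac14$. As $\sum_{j\ge1}1/\ell_j\le\frac18$, we get $\phi_j(\ell_j)\ge\frac18$ for all $j$. Hence $e_j\le\E\,2^{-\ell_j\bar X_j}\le2^{-\ell_j/8}\le2^{-2^{m_j}}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:reach}]
If $Z\le\frac34$, a bounded run of plus signs makes $Z\le\eta$. Let $\epsilon_0\le\delta$ be a positive number depending only on $\delta$, chosen below. If $e\ge\epsilon_0$, then $i+1$ minus signs give $T\le2(1-\epsilon_0)^{2^i}$, by Lemma~\ref{lem:basic}. This is at most $\eta$ for some $i$ depending only on $\delta$.

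It remains to treat the case $e<\epsilon_0$ and $\Pr(a\le|X|\le2a)\ge\delta$. We first run the recursion on $|X|$ in place of $X$. Let $g=\Pr(|X|\ge a)$. Then $g\ge\delta$ and $\Pr(|X|>2a)\le(1-\delta)g$. Put $\Lambda=24/\eta$, and choose $i\geq 1$ with $2\Lambda(1-\delta)^{2^i}\le\eta/3$. After $i$ minus signs we have a label $Y\ge0$ with
\[
\Pr(Y\ge a)=g^{2^i},\qquad\Pr(Y>2a)\le(1-\delta)^{2^i}g^{2^i}.
\]
Now apply $j$ plus signs, where $\Lambda\le2^jg^{2^i}<2\Lambda$. The length $i+j$ is bounded by some $k_1=k_1(\delta)$. Except with probability $\eta/3$, the result equals a sum of $2^j$ independent copies of $\min\{Y,2a\}$. That sum has mean $\bar y\ge\Lambda a$ and variance at most $2a\bar y$. By Chebyshev's inequality, it lies in $[\bar y/2,3\bar y/2]$ except with probability $8/\Lambda=\eta/3$.

Set $\epsilon_0=\min\{\delta,2^{-k_1}\eta/3\}$. Except with probability $\eta/3$ all leaves are positive, and then the recursions on $X$ and on $|X|$ agree. So the result is settled good, with $L=3\bar y/2$.
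\end{IEEEproof}

\subsection{Proofs for Section~\ref{sec:quiet}}
Call a pair of labels \emph{cancelling} if their signs are opposite and the smaller magnitude exceeds half of the larger. The sum of any other pair is its member of larger magnitude times a number in $[\frac12,2]$. For all $0<t<\infty$,
\begin{equation}\label{eq:shells}
\Pr(|X|=t)\le\xi,\qquad\Pr(t/2\le|X|\le2t)\le2w_0(t)\le2\xi,\qquad\Pr(t/4\le|X|\le4t)\le4\xi .
\end{equation}
In particular, given $X$, the pair $(X,X')$ is cancelling with probability at most $2\xi$. We write $U'$ for the rank of $X'$.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:w}]
We omit the argument $t$. Let $G(v)=\kappa_0(t,q(v))$, so that $w_0=\int_0^1G$. We first show that
\begin{equation}\label{eq:rank}
\int_0^1vG(v)\,dv\ge\max\Big\{\frac u2,\,u-\xi\Big\}w_0,\qquad
\int_0^1(1-v)G(v)\,dv\ge\max\Big\{\frac{1-u}2,\,1-u-\xi\Big\}w_0 .
\end{equation}
The function $G$ is nondecreasing on $(0,u]$, which gives the bound with $u/2$. For $v'<v<u$ with $q(v)>0$ we have $G(v')=G(v)\kappa_0(q(v),q(v'))$. So $\int_0^vG\le\xi G(v)$, and this also holds if $q(v)=0$. Hence
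\[
\int_0^u(u-v)G(v)\,dv=\int_0^u\!\!\int_0^vG(v')\,dv'\,dv\le\xi w_0 .
\]
This gives the bound with $u-\xi$. The second inequality is proved in the same way on $[u,1)$.

\emph{The minus step.} Since $|X^-|=q(\min\{U,U'\})$, we have $w_0^-=2\int(1-v)G$. Let
\[
w_1=w-w_0=\E[1-\kappa_0(t,|X|);X<-t]\le1-u .
\]
Let $\Xi>t$ be a random threshold with $\Pr(\Xi\ge s)=\kappa_0(t,s)$ for $s\ge t$. Then $w_1=\E B(\Xi)$. Put $\bar A=\E A(\Xi)$. Since $A$ and $B$ are both nonincreasing, Chebyshev's association inequality gives
\[
w_1^-=\E[2A(\Xi)B(\Xi)]\ge2\bar Aw_1 .
\]
Also $\bar A+w_1=\int_u^1(1-G)\ge1-u-w_0$. Thus $\bar A\ge1-u-w\ge1-u-\xi$. With \eqref{eq:rank}, this gives the second bound in \eqref{eq:wminus}.

By fairness $\bar A\ge w_1$, so $w_1^-\ge(1-u-w_0)w_1\ge(1-u)(w_1-w_0)$. Also $w_1^-\geq 0$ and $w_0^-\ge(1-u)w_0$. Hence $w^-\ge(1-u)\max\{w_0,w_1\}$, which gives the first bound.

\emph{The plus step.} Keeping only the pairs that are not cancelling,
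\[
w^+\ge2\cdot2^{-\alpha}\,\E[\kappa(t,X)(U-2\xi)] .
\]
By \eqref{eq:rank}, $\E[\kappa(t,X)U]\ge(u-\xi)w_0+uw_1$. This gives the second bound in \eqref{eq:wplus}.

For the first bound, let $Q=\max\{|X|,|X'|\}$ and $b_j=\kappa_0(t,2^j)$. By \eqref{eq:rank}, $uw_0\le\E\,\kappa_0(t,Q)$. Pairs that are not cancelling contribute at most $2w_0^+$ to this expectation. The members of a cancelling pair lie in equal or adjacent shells, so these pairs contribute at most
\[
\sum_j2b_j(c_j^2+2c_jc_{j-1})\le\sum_j2b_j(2c_j^2+c_{j-1}^2)\le8\sum_jb_jc_j^2 .
\]
With probability at least $c_j^2/2$, both inputs lie in shell $j$ and have the same sign. Their sum then lies in shell $j+1$. Hence $w_0^+\ge\frac18\sum_jb_jc_j^2$, and so $uw_0\le66w^+$. Next, if $X<-2t$ and $U'<u$, then $X+X'<-t$. So $u\Pr(X<-2t)\le w^+$. By \eqref{eq:shells}, $w\le3w_0+\Pr(X<-2t)$. Altogether $uw\le199w^+$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:drift}]
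By the rule for tags,
\begin{align*}
\tfrac12V^-&=\E\big[\psi(F^-(|X|))\,w^-(|X|)^{-1/4};\ U'>U,\ \Theta=1,\ X\ne0\big],\\
\tfrac12V^+&=\E\big[\psi(F^+(|X+X'|))\,w^+(|X+X'|)^{-1/4};\ U'<U,\ \Theta=1,\ X+X'\ne0\big].
\end{align*}
Consider a cancelling pair with nonzero sum, and let $z$ be its negative member. Then $|X+X'|<|z|$. Writing $P(z)=\Pr(X\le z)$, we get
\[
w^+(|X+X'|)\ge\Pr(X^+\le z)\ge P(z)^2 .
\]
The variable $P(X)$ stochastically dominates a uniform one, and $\psi\le2$. So cancelling pairs contribute at most $2\,\E P(X)^{-1/2}\le4$ to $\frac12V^+$.

For the other pairs, condition on $U=u$ and $|X|=t$. In the plus step, $|X+X'|\in[t/2,2t]$, so $w^+(|X+X'|)\ge2^{-\alpha}w^+(t)$. Lemma~\ref{lem:w} now gives
\begin{equation}\label{eq:Phi}
\tfrac12(V^-+V^+)\le4+\E\big[\Phi(U)\,w(|X|)^{-1/4};\ \Theta=1,\ X\ne0\big],
\end{equation}
where, with $t=q(u)$,
\[
\Phi(u)=\frac{u\,\sup_{t/2\le s\le2t}\psi(F^+(s))}{\max\{u/400,\ 2^{1-2\alpha}(u-3\xi)\}^{1/4}}
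+\frac{(1-u)\,\psi(F^-(t))}{\max\{(1-u)/2,\ 2(1-u-\xi)\}^{1/4}} .
\]
Always $\Phi\le2(400^{1/4}+2^{1/4})\le12$. Since $\psi\ge1$, this proves the first claim.

For the second claim, \eqref{eq:shells} gives $|F(t)-u|\le\xi$, and hence $|F^-(t)-(2u-u^2)|\le2\xi$. Let $t/2\le s\le2t$ and $Q=\max\{|X|,|X'|\}$. The events $|X+X'|\le s$ and $Q\le t$ coincide unless the pair is cancelling or $t/4\le Q\le4t$. So $|F^+(s)-F(t)^2|\le10\xi$, and $|F^+(s)-u^2|\le12\xi$. Therefore, as $\xi\to0$,
\[
\Phi(u)\le2^{\alpha/2}\,2^{-1/4}\big[u^{3/4}\psi(u^2)+(1-u)^{3/4}\psi(2u-u^2)\big]+o(1),
\]
uniformly in $u$ and in the law of $X$. (If $u$ or $1-u$ is below $\sqrt\xi$, use the first entry of the corresponding maximum. Otherwise use the second.)

Fix $2^{\alpha/2}\theta_0<\theta_1<\theta<1$. By \eqref{eq:psi} and \eqref{eq:xi}, if $\delta$ is small then every $\delta$-quiet label has $\Phi(u)\le\theta_1\psi(F(t))$. So \eqref{eq:Phi} gives $1+\frac12(V^-+V^+)\le5+\theta_1V$. Finally, $w\le\xi$ and $\Pr(X=0)\le\xi$. If $\Pr(\Theta=1)\ge\frac12$, it follows that $V\ge(\frac12-\xi)\xi^{-1/4}$. For small $\delta$ this is at least $5/(\theta-\theta_1)$, and then $5+\theta_1V\le\theta V$.
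\end{IEEEproof}

\subsection{Proofs for Section~\ref{sec:spread}}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:ladder}]
Fix $t\ge0$, and condition on the magnitudes of the $2^m$ leaves. The intervals $\mathcal I_i=(\frac12M4^i,\frac32M4^i)$ are disjoint. Except with probability $4^m/d$, the middle leaves have distinct exponents $I$, and none of them has $t\in\mathcal I_I$. Except with probability $2^l(1-\Pi_{m-l})$, all $2^l$ intermediate labels at depth $m-l$ are middle. Assume that both hold.

Every finite label is a signed sum of distinct leaves. A low label has magnitude at most $2^m\Gamma\le M/2$. A middle label has magnitude in $\mathcal I_i$, where $i$ is the largest exponent in its sum. By induction, this exponent is determined by the magnitudes of the leaves. So is every comparison of magnitudes that involves a middle label, and so is the event $|X_m|>t$. Likewise, the sign of a middle label is the product of the signs of a nonempty set of middle leaves, and this set is determined by the magnitudes. For two middle inputs, a plus step keeps one of their sets, and a minus step takes their disjoint union. So the set of $X_m$ has at least $2^b$ elements. The conditional mean of $\sgn(X_m)\one[|X_m|>t]$ is therefore at most $(1-2p)^{2^b}$. Its unconditional mean is $A(t)-B(t)$ evaluated at $X_m$, and the lemma follows.
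\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:compare}]
Couple the leaves of $X$ and $Y$ in the natural way. Except with probability $2^mp$, all replacement values exceed $2^{m+1}\Gamma$. On this event, induction on $j\le m$ shows the following for every word. If $X_j$ is finite, then $Y_j=X_j$ and $|X_j|\le2^j\Gamma$. If $X_j=\infty$, then $Y_j>(2^{m+1}-2^j)\Gamma$. So $X_m$ and $Y_m$ have the same sign, and
\[
\sgn(Y_m)\one[|Y_m|>t]\le\sgn(X_m)\one[|X_m|>t]\qquad\text{for all }t\ge0.
\]
The first claim follows by taking expectations, and the second by \eqref{eq:success}.
\end{IEEEproof}

\end{document}
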